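\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{df}{Definition}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\GM}{\mathbf{G}}
\newcommand{\IM}{\mathbf{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}

\title{The Modulational Instability Index for a Generalized
Korteweg--de Vries Equation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bronski and Johnson on the modulational
instability of periodic traveling waves of the generalized KdV equation, under
its original hypotheses. The theorem describes the linearized spectrum near the
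origin through the discriminant of a cubic, whose coefficients are Jacobians of
the period $T$, mass $M$ and momentum $P$ of the wave.

The proof rests on an exact identity. For every value $\mu\neq0$ of the spectral
parameter the monodromy matrix is similar to $\IM+\mu\GM(\mu)$, where $\GM$ is
entire and $\GM(0)$ is the Jacobian matrix of $(-M,P/2,T)$ with respect to the
wave parameters. The cubic is the characteristic polynomial of $\GM(0)$. Its
discriminant is the modulational instability index, and its constant term gives
the index that counts positive periodic eigenvalues modulo $2$.
\end{abstract}

\tableofcontents

\section{Introduction and Preliminaries}

The subject of this note is the generalized KdV equation, written in a frame
moving with speed $c$,
\begin{equation}\label{gkdv}
u_t=u_{xxx}+f(u)_x-cu_x,\qquad f\in C^2(\RM).
\end{equation}
With $F'=f$, a stationary solution obeys
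\begin{equation}\label{profile}
u_{xx}+f(u)-cu=a,\qquad \tfrac12u_x^2+F(u)-\tfrac c2u^2-au=E
\end{equation}
for two constants $a$ and $E$. Bronski and Johnson \cite{BJ} attached two
instability indices to each periodic solution. The principal one is a
discriminant $\Delta$. Under a nondegeneracy condition, $\Delta>0$ means that the
linearized spectrum near the origin covers the imaginary axis three times, and
$\Delta<0$ means that two of its three branches leave the axis. The other, an
orientation index, detects real eigenvalues. We reprove the criterion and the
explicit formulas for both indices. These are Theorems 1--3 and Lemma 2 in the
arXiv version of \cite{BJ}, and they carry the same numbers here.

The original argument puts the monodromy at the origin in Jordan form, analyzes a
Newton diagram, and computes solutions to second order in the spectral parameter
by variation of parameters. Johnson and Zumbrun \cite{JZ} identified the
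resulting cubic with the dispersion relation of Whitham's modulation equations
\cite{W}. Johnson, Zumbrun and Bronski \cite{JZB} gave a second proof, which
Benzoni-Gavage, Noble and Rodrigues \cite{BNR} extended to Hamiltonian systems;
see also the survey \cite{BHJ}. It perturbs the spectral projections of the Bloch
operators, using dual bases of the generalized kernel, and then rescales the
reduced matrix to remove a Jordan block.

Closest to the present note is the Evans function method of Oh and Zumbrun
\cite{OZ} and Serre \cite{S}. It was applied to periodic eigenvalues of KdV type
equations by Benzoni-Gavage, Mietka and Rodrigues \cite{BMR}, and to Schr\"odinger
equations by Audiard and Rodrigues \cite{AR}. There one expands a basis of
solutions in the spectral parameter and reduces the Evans determinant by row and
column operations. We borrow two ideas from this literature and from \cite{BJ}:
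integrating the linearized conservation laws over a period, and pairing the
translation mode $u_x$ with a change of speed. What we add is to treat the change
of speed as an unknown, and to use the linearized constants $(a,E,c)$ as
coordinates on the space of solutions. The period map can then be written down
exactly. No solution is expanded in the spectral parameter, and the only
perturbation theory needed is that of simple roots of a cubic.

Section 2 records the symmetries of the problem and treats the real axis.
Section 3 computes the period map and deduces the main theorems. Section 4
contains closing comments, and the appendix proves a classical identity for the
action. Stability always refers to spectral stability.

\subsection{Preliminaries}

Let $V(u)=F(u)-\frac c2u^2-au$. As in \cite{BJ}, we assume that $E-V$ is positive
between two simple zeros $u_-<u_+$. Let $u(x;a,E,c)$ be the corresponding
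periodic solution of \eqref{profile} with $u(0)=u_-$, and let $T$ be its period.
Then $u$ is even, $u_x(0)=u_x(T)=0$, and $u_{xx}(0)=u_{xx}(T)\neq0$. By the
implicit function theorem and smooth dependence for ordinary differential
equations, $u$, $u_x$ and $T$ are $C^2$ in all their arguments. So are the mass
and momentum
\[
M=\int_0^Tu\,dx,\qquad P=\int_0^Tu^2\,dx .
\]
We write $\{g,h\}_{y,z}=g_yh_z-g_zh_y$, and $\{T,M,P\}_{a,E,c}$ for the
determinant of $\partial(T,M,P)/\partial(a,E,c)$.

A perturbation $e^{-\mu t}v(x)$ solves the linearization of \eqref{gkdv} when
\begin{equation}\label{ev}
\partial_x\LL v=\mu v,\qquad \LL=-\partial_x^2-f'(u)+c .
\end{equation}
Note that $\LL u_x=0$. For $p=(\alpha,\epsilon,\gamma)\in\CM^3$ put
$\partial_p=\alpha\partial_a+\epsilon\partial_E+\gamma\partial_c$. Applying
$\partial_p$ to \eqref{profile} shows that $w=\partial_pu$ satisfies
\begin{equation}\label{lin}
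\alpha=-\LL w-\gamma u,\qquad
\epsilon=u_xw_x-u_{xx}w-\alpha u-\tfrac12\gamma u^2,
\end{equation}
and applying it to $u_x(0)=u_x(T)=0$ gives
\begin{equation}\label{ends}
w_x(0)=0,\qquad \partial_pT=-w_x(T)/u_{xx}(0).
\end{equation}

\begin{df}
The monodromy $\MM(\mu)$ is the matrix of the shift $v\mapsto v(\cdot+T)$ on the
solutions of \eqref{ev}, in the coordinates $(v,v_x,v_{xx})(0)$. Its eigenvalues
are the multipliers, and $D(\mu,\lambda)=\det(\MM(\mu)-\lambda\IM)$ is the
periodic Evans function of Gardner \cite{G}.
\end{df}

\begin{df}
A point $\mu$ lies in $\spec(\partial_x\LL)$ if some multiplier has modulus one.
The number of such multipliers, counted algebraically, is the multiplicity of
$\mu$. The wave is unstable if the spectrum meets the open right half plane.
\end{df}

By Floquet theory this is also the spectrum on $L^2(\RM)$.

\section{Global Structure of the Spectrum}

The following symmetries are well known \cite{BJ,BHM}.

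\begin{prop}\label{symm}
The matrix $\MM(\mu)$ is entire, is real for real $\mu$, and has determinant one.
Moreover:
\begin{itemize}
\item[(i)] $D(\mu,1)=\tr\MM(\mu)-\tr\MM(-\mu)$;
\item[(ii)] if $\kappa\in\RM$ and $D(\mu,e^{i\kappa})=0$, then
$D(-\bar\mu,e^{i\kappa})=0$.
\end{itemize}
\end{prop}

\begin{proof}
Equation \eqref{ev} is real, depends linearly on $\mu$, and has no $v_{xx}$ term.
This gives the first sentence. Since $u$ is even, the reflection $x\mapsto-x$
changes $\mu$ to $-\mu$ and inverts the shift, so $\MM(-\mu)$ is similar to
$\MM(\mu)^{-1}$. Claim (i) follows because $\det(\MM-\IM)=\tr\MM-\tr\MM^{-1}$ for
any $3\times3$ matrix of determinant one. For (ii), replace $v(x)$ by
$\overline{v(-x)}$.
\end{proof}

\subsection{Analysis on the Real Axis}

This subsection concerns the orientation index only and is not used in the proofs
of Theorems \ref{main} and \ref{traces}. The sign at infinity is found by a
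standard deformation argument; compare \cite{BMR}.

\begin{lem}\label{large}
Let $b=f'(u)-c$. Then $D(\mu,1)<0$ for $\mu>\frac12\max|b_x|$.
\end{lem}

\begin{proof}
For $0\le s\le1$ consider $-v_{xxx}-s(bv)_x=\mu v$, which is \eqref{ev} when
$s=1$. A real $T$-periodic solution satisfies
$\mu\int_0^Tv^2=-\frac s2\int_0^Tb_xv^2$, and hence vanishes. So the real number
$\det(\MM-\IM)$ has the same sign for all $s$. At $s=0$ the multipliers are
$e^{-rT}$, $\zeta$ and $\bar\zeta$, where $r=\mu^{1/3}$ and $|\zeta|=e^{rT/2}$.
The determinant is then $(e^{-rT}-1)|\zeta-1|^2<0$.
\end{proof}

\begin{thm}\label{orient}
If $\tr\MM_{\mu\mu\mu}(0)>0$, then $D(\cdot,1)$ has an odd number of positive
zeros, counted with multiplicity, and the wave is unstable.
\end{thm}

\begin{proof}
The function $D(\cdot,1)$ is real analytic on $\RM$. It is negative for large
$\mu$ by Lemma \ref{large}, and positive for small $\mu>0$ by \eqref{normal}
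below with $\kappa=0$.
\end{proof}

\section{Local Analysis of the Period Map}

Collect the densities of $-M$, $P/2$ and $T$ in the vector
$q(u)=(-u,\frac12u^2,1)^t$, and define the real matrix
\begin{equation}\label{G0}
\GM_0=\frac{\partial}{\partial(a,E,c)}\int_0^Tq(u)\,dx=
\begin{pmatrix}
-M_a&-M_E&-M_c\\[2pt]
\frac12P_a&\frac12P_E&\frac12P_c\\[2pt]
T_a&T_E&T_c
\end{pmatrix}.
\end{equation}

\subsection{Calculation of the Period Map}

A displacement of the wave proportional to $e^{-\mu t}$ changes its speed by an
amount proportional to $\mu$. This suggests removing the component along $u_x$
from a solution of \eqref{ev} and recording it as a change $\gamma$ of the speed.

\begin{prop}\label{key}
There is an entire matrix function $\GM(\mu)$ with $\GM(0)=\GM_0$ such that
$\MM(\mu)$ is similar to $\IM+\mu\GM(\mu)$ for every $\mu\neq0$.
\end{prop}

\begin{proof}
Consider pairs $(w,\gamma)$, with $w$ a function and $\gamma$ a constant, that
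solve
\begin{equation}\label{ext}
\partial_x\LL w=\mu w-\gamma u_x .
\end{equation}
Given such a pair, \emph{define} functions $\alpha(x)$ and $\epsilon(x)$ by
\eqref{lin}, and put $Y=(\alpha,\epsilon,\gamma)^t$. Equation \eqref{ext} says
that $\alpha_x=-\mu w$. Since $\LL u_x=0$ we have
$(u_xw_x-u_{xx}w)_x=-u_x\LL w=u_x(\alpha+\gamma u)$, so
$\epsilon_x=-\alpha_xu=\mu uw$. Thus
\begin{equation}\label{balance}
Y_x=\mu\,q'(u)\,w .
\end{equation}
One solution of \eqref{ext} is the pair $(u_x,\mu)$, and for it $Y=\mu\,q(u)$.

Let $X_\mu$ be the space of solutions of \eqref{ext} with $w_x(0)=0$. Because
$u_{xx}(0)\neq0$, the relations \eqref{lin} at $x=0$ can be solved uniquely for
$w(0)$ and $w_{xx}(0)$ in terms of $p=Y(0)$, and $\mu$ does not appear in them.
Hence $p\in\CM^3$ is a linear coordinate on $X_\mu$, and for fixed $p$ the
solution $w$ is entire in $\mu$.

Map $X_\mu$ to itself by shifting and then restoring the condition $w_x(0)=0$:
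\begin{equation}\label{shift}
(w,\gamma)\longmapsto(w(\cdot+T),\gamma)+\tau\,(u_x,\mu),
\qquad \tau=-w_x(T)/u_{xx}(0).
\end{equation}
The image has coordinate $Y(T)+\tau\mu\,q(u(T))$. By \eqref{balance} this equals
$p+\mu\GM(\mu)p$, where $\GM$ is the entire matrix function given by
\begin{equation}\label{G}
\GM(\mu)p=\int_0^Tq'(u)\,w\,dx+\tau\,q(u(T)).
\end{equation}
When $\mu=0$, \eqref{lin} and \eqref{ends} show that $(\partial_pu,\gamma)$ is
the element of $X_0$ with coordinate $p$, and that $\tau=\partial_pT$. Then
\eqref{G} is Leibniz's rule for $\partial_p\int_0^Tq(u)\,dx$. Therefore
$\GM(0)=\GM_0$.

When $\mu\neq0$, the map $(w,\gamma)\mapsto v=w-\gamma u_x/\mu$ takes solutions
of \eqref{ext} onto solutions of \eqref{ev}. Its kernel is the line through
$(u_x,\mu)$, which is complementary to $X_\mu$ since $u_{xx}(0)\ne0$. So it
restricts to an isomorphism on $X_\mu$, and it carries \eqref{shift} to
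$v\mapsto v(\cdot+T)$.
\end{proof}

By continuity, $\MM(\mu)$ and $\IM+\mu\GM(\mu)$ have the same characteristic
polynomial at $\mu=0$ as well. The rest of the argument concerns $3\times3$
matrices.

\subsection{Asymptotic Analysis near $(\mu,\kappa)=(0,0)$}

\begin{lem}\label{cubic}
The characteristic polynomial of $\GM_0$ is
\begin{equation}\label{char}
\det(\GM_0-z\IM)=-z^3+\frac z2\tr\MM_{\mu\mu}(0)+\frac13\tr\MM_{\mu\mu\mu}(0),
\end{equation}
and the Evans function has the normal form
\begin{equation}\label{normal}
D(\mu,e^{i\kappa})=-(i\kappa)^3+\frac{i\kappa\mu^2}{2}\tr\MM_{\mu\mu}(0)
+\frac{\mu^3}{3}\tr\MM_{\mu\mu\mu}(0)+O(|\mu|^4+|\kappa|^4).
\end{equation}
\end{lem}

\begin{proof}
Write $\det(\GM(\mu)-z\IM)=-z^3+e_1(\mu)z^2-e_2(\mu)z+e_3(\mu)$. From
$\det(\IM+\mu\GM)=1$ we get $e_1=-\mu e_2-\mu^2e_3$. Hence $e_1(0)=0$ and
\[
\tr\MM(\mu)=3+\mu e_1(\mu)=3-\mu^2e_2(0)+O(|\mu|^3),
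\]
so that $e_2(0)=-\frac12\tr\MM_{\mu\mu}(0)$. By Proposition \ref{symm}(i),
$\mu^3e_3(\mu)=\tr\MM(\mu)-\tr\MM(-\mu)$, so that
$e_3(0)=\frac13\tr\MM_{\mu\mu\mu}(0)$. This proves \eqref{char}. Then
\eqref{normal} follows from
\[
D(\mu,e^{i\kappa})=\det\big(\mu\GM(\mu)-(e^{i\kappa}-1)\IM\big)
=\det(\mu\GM_0-i\kappa\IM)+O(|\mu|^4+|\kappa|^4).\qedhere
\]
\end{proof}

Let $g_1,g_2,g_3$ be the eigenvalues of $\GM_0$. The discriminant of
\eqref{char} is the modulational instability index:
\[
\Delta=\tfrac12\big(\tr\MM_{\mu\mu}(0)\big)^3-3\big(\tr\MM_{\mu\mu\mu}(0)\big)^2
=\prod_{j<k}(g_j-g_k)^2 .
\]

\begin{thm}\label{main}
Suppose that $\tr\MM_{\mu\mu\mu}(0)\neq0$ and $\Delta\neq0$. Near the origin,
$\spec(\partial_x\LL)$ is the union of three analytic arcs
\[
\mu_j(\kappa)=i\kappa/g_j+O(\kappa^2),\qquad \kappa\in\RM,\quad j=1,2,3.
\]
\begin{itemize}
\item If $\Delta>0$, the spectrum near the origin is the imaginary axis, with
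multiplicity three.
\item If $\Delta<0$, it consists of the imaginary axis, with multiplicity one
away from $0$, and two arcs that cross the axis transversally at $0$. In
particular the wave is modulationally unstable.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{char} and the hypotheses, the $g_j$ are distinct and nonzero. Being
simple, they continue to analytic eigenvalues $g_j(\mu)$ of $\GM(\mu)$ for small
$\mu$. By Proposition \ref{key} the multipliers are
$\lambda_j(\mu)=1+\mu g_j(\mu)$. Each has derivative $g_j\neq0$ at the origin and
so is locally invertible. Thus $|\lambda_j|=1$ exactly on the arc
$\mu_j(\kappa)=\lambda_j^{-1}(e^{i\kappa})=i\kappa/g_j+O(\kappa^2)$, and the
multiplicity of a point is the number of arcs through it.

If $g_j$ is not real, the arc crosses the imaginary axis transversally. Suppose
that $g_j$ is real. By Proposition \ref{symm}(ii), the point
$-\overline{\mu_j(\kappa)}=i\kappa/g_j+O(\kappa^2)$ is one of the three points
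$\mu_k(\kappa)$. For small $\kappa\ne0$ it can only be $\mu_j(\kappa)$, since the
$g_k$ are distinct. So the arc is an interval of the imaginary axis about $0$.
Finally, a real cubic has three real roots if $\Delta>0$ and exactly one if
$\Delta<0$.
\end{proof}

\begin{rem}
In the notation of \cite{BJ} the tangent lines are $iy_j\RM$, where the $y_j$ are
the roots of $1-\frac{y^2}2\tr\MM_{\mu\mu}(0)+\frac{y^3}3\tr\MM_{\mu\mu\mu}(0)$.
By \eqref{char}, $y_j=-1/g_j$.
\end{rem}

The indices can now be read from the entries of $\GM_0$.

\begin{thm}\label{traces}
For every wave,
\[
\tr\MM_{\mu\mu}(0)=\{T,P\}_{E,c}+2\{M,P\}_{a,E},\qquad
\tr\MM_{\mu\mu\mu}(0)=-\tfrac32\{T,M,P\}_{a,E,c}.
\]
Consequently
\[
\Delta=\tfrac12\big(\{T,P\}_{E,c}+2\{M,P\}_{a,E}\big)^3
-\tfrac{27}{4}\{T,M,P\}_{a,E,c}^2 .
\]
\end{thm}

\begin{proof}
By \eqref{char}, $\tr\MM_{\mu\mu\mu}(0)=3\det\GM_0$, and
$\det\GM_0=-\frac12\{T,M,P\}_{a,E,c}$. Likewise $\tr\MM_{\mu\mu}(0)$ is $-2$
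times the sum of the principal $2\times2$ minors of \eqref{G0}. These minors are
\[
-\tfrac12\{M,P\}_{a,E},\qquad \{T,M\}_{a,c},\qquad -\tfrac12\{T,P\}_{E,c},
\]
and the first two are equal by \eqref{maxwell} in the appendix.
\end{proof}

\begin{corr}
If $\{T,M,P\}_{a,E,c}<0$, then \eqref{ev} has a nonzero $T$-periodic solution for
some $\mu>0$.
\end{corr}

\begin{proof}
Combine Theorems \ref{orient} and \ref{traces}.
\end{proof}

\section{Concluding Remarks}

\subsection{Discussion}

Proposition \ref{key} assumes nothing about $T_E$, $\{T,M\}_{a,E}$ or
$\{T,M,P\}_{a,E,c}$, whereas the Bloch argument of \cite{JZB} takes all three to
be nonzero. The Jordan block of $\MM(0)$ never appears, because it comes from the
factor $1/\mu$ in the change of variables $v=w-\gamma u_x/\mu$. The same factor
explains why the second order terms computed in \cite{BJ} are not needed: their
contribution is already contained in the value of \eqref{G} at $\mu=0$.

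\subsection{The Degenerate Case}

Proposition \ref{key} also covers the waves with $\tr\MM_{\mu\mu\mu}(0)=0$, which
Theorem \ref{main} excludes. They have unstable spectrum arbitrarily close to the
origin, whatever the sign of $\Delta$.

Indeed, $0$ is then an eigenvalue of $\GM_0$. By Puiseux's theorem it continues
to an eigenvalue $g(\mu)$ of $\GM(\mu)$ on a small right half disc, given by a
convergent series in a fractional power of $\mu$. We cannot have $g\equiv0$,
since $D(\cdot,1)\not\equiv0$ by Lemma \ref{large}. Hence the multiplier
$\lambda=1+\mu g(\mu)$ satisfies $\log\lambda=k\mu^r(1+o(1))$ with $k\neq0$ and
$r>1$. As $\arg\mu$ runs over $(-\frac\pi2,\frac\pi2)$, the argument of $k\mu^r$
covers an interval longer than $\pi$. So $\log|\lambda|$ takes both signs, and
therefore vanishes somewhere, on every sufficiently small half circle
$|\mu|=\rho$, $\operatorname{Re}\mu>0$.

\section{Appendix: Identities}

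We recall the classical fact that the action $K=\int_0^Tu_x^2\,dx$ generates $T$,
$M$ and $P$. Let $w=\partial_pu$. Using $u_x(0)=u_x(T)=0$, an integration by
parts, and \eqref{lin}, we find
\[
\partial_pK=2\int_0^Tu_xw_x\,dx=\int_0^T(u_xw_x-u_{xx}w)\,dx
=\alpha M+\epsilon T+\tfrac12\gamma P .
\]
Equality of the mixed partial derivatives of $K$ gives $M_E=T_a$, $P_a=2M_c$ and
$P_E=2T_c$. Hence
\begin{equation}\label{maxwell}
\{M,P\}_{a,E}=2M_aT_c-2T_aM_c=-2\{T,M\}_{a,c}.
\end{equation}

\end{document}
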